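# Deriving Rely-Guarantee Refinement Laws by Sequential Reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes, Meinicke and Meiring derived laws for refining a rely/guarantee specification to an assignment, a conditional or a while loop when expressions are evaluated non-atomically. This paper gives a short proof of those laws, including the early-termination loop law, directly from the axioms of their algebra. Refinement of a specification is shown to be equivalent to a family of inequalities that obey the rules of sequential Hoare logic. Each inequality covers the rely, the guarantee, termination and the postcondition at once. Parallel evaluation of operands is eliminated by an argument in which no rely command occurs. No axiom or side condition is added, and no semantic model is used.

## 1 Introduction

The aim of this paper is to show how little algebra is needed to justify the refinement of a concurrent thread to code. A thread shares its variables with an *environment*, which may change them between any two of its steps, even in the middle of evaluating an expression.

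**The rely/guarantee approach.** Jones [Jon83] specifies a thread by a precondition $p$, a postcondition $q$, a *rely* relation $r$ assumed of environment steps, and a *guarantee* relation $g$ required of program steps. Hayes, Meinicke and Meiring [HMM21] illustrate the difficulties with a loop that removes $i$ from a finite shared set $w$ while the environment is also removing elements:

$$\mathsf{while}\ i\in w\ \mathsf{do}\ \ pw:=w\,;\ nw:=pw-\{i\}\,;\ \mathit{CAS}\ \ \mathsf{od}.$$

Here $\mathit{CAS}$ atomically sets $w$ to $nw$ if $w=pw$. The guard may no longer hold when the body starts, and then $w$ need not shrink during that iteration. A suitable loop law must allow the body either to decrease a variant or to establish a condition that forces the loop to exit.

**The laws.** In [HMM21] a specification is a command,

$$\mathsf{rely}\,r\Cap\mathsf{guar}\,g\Cap\{p\};[q],$$

in an axiomatic refinement algebra. That development culminates in the early-termination loop law, which is accompanied by laws for assignments and conditionals. We prove all three, together with the lemma about expressions on which their original proofs rest.

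**Theorem.** *The laws rely-guar-assign, rely-conditional and rely-loop-early of [HMM21] (Laws 16, 18 and 19 below), and the lemma eval-single-reference (Corollary 15), hold in every model of the axioms.*

Two observations shorten the proof.

- **One judgement suffices.** The command $S=\mathsf{rely}\,r\Cap\mathsf{guar}\,g\Cap\mathsf{term}$ is refined by $S;S$. For tests $P$ and $Q$, the judgement "$P;c$ refines $S;Q$" therefore obeys Hoare's rules. It also characterises refinement of a specification exactly. Hence we never split a specification or distribute a rely or guarantee into a program.
- **Parallel composition can be eliminated first.** Once the initial state is fixed, the two operands of a single-reference expression are described by *nested* tests. The smaller test determines the result, and the other operand counts only as stuttering.

Section 2 gives the language. The later sections treat iteration (Section 3), tests and assertions (Section 4), specifications (Section 5), stability and stuttering (Section 6), expressions (Section 7), assignments (Section 8), conditionals (Section 9) and loops (Section 10). The only external result used is the Knaster–Tarski fixed point theorem.

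*Related work.* The closest later treatments are by Hayes, Jones and Meinicke [HJM24, HMJ25]. They extend the theory to arrays and to expressions with several unstable references, which are not considered here. Their loop law is again obtained through a recursion law, on top of an existing theory of specification commands and distributive laws. Individual comparisons accompany the relevant sections, and Section 11 summarises the savings.

## 2 Core language

### 2.1 Relational notation

Let $\Sigma$ be a non-empty set of states. A state $\sigma$ also stands for its singleton set, and an overline denotes complement. For a set of states $P$ and a relation $u$:

- $P\lhd u$ and $u\rhd P$ restrict the domain and the range of $u$ to $P$;
- $u\langle P\rangle$ is the image of $P$ under $u$;
- $u^+$ and $u^*$ are the transitive and reflexive-transitive closures of $u$;
- $u\mathbin{;}v$ is the composition of $u$ followed by $v$.

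The identity and universal relations are $\mathsf{id}$ and $\mathsf{univ}$. The reflexive relation $\mathsf{id}_{\overline x}$ keeps every variable other than $x$ unchanged.

### 2.2 Primitive commands and axioms

We write $c\le d$ when $c$ refines $d$, so that join is nondeterministic choice. Sequential composition of commands is written by juxtaposition. It binds more tightly than weak conjunction $\Cap$ and parallel composition $\parallel$, and join binds least tightly.

A set of states used as a command denotes the instantaneous *test* of that set. The commands $\pi(u)$ and $\epsilon(u)$ take one program step and one environment step in $u$, respectively. A command of the form $\pi(u)\vee\epsilon(v)$ is *atomic*.

We use the following part of the algebra of [HMM21], which builds on [HMWC19]. Below, $\beta$ is $\pi$ or $\epsilon$, the operator $\otimes$ is $\Cap$ or $\parallel$, and $a,a'$ are atomic.

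- **(A1)** Commands form a completely distributive lattice with least element $0$ (magic) and greatest element $\top$ (abort).
- **(A2)** Sequential composition is associative with unit $1$. It preserves all joins in its left argument and non-empty joins in its right argument. Moreover $\top c=\top$.
- **(A3)** The map from sets to tests takes unions to joins. As tests, $\Sigma=1$ and $PQ=P\cap Q$.
- **(A4)** $\beta$ takes unions to joins, $P\,\beta(u)=\beta(P\lhd u)$, and $\beta(u\rhd P)\,P=\beta(u\rhd P)$.
- **(A5)** $\otimes$ is associative and commutative and preserves non-empty joins. Also $ac\otimes a'd=(a\otimes a')(c\otimes d)$ and $ac\otimes 1=0$.
- **(A6)** $\pi(u)\Cap\pi(v)=\pi(u)\parallel\epsilon(v)=\pi(u\cap v)$, $\ \epsilon(u)\otimes\epsilon(v)=\epsilon(u\cap v)$, and $\pi(u)\Cap\epsilon(v)=\pi(u)\parallel\pi(v)=0$.
- **(A7)** $c\parallel\mathsf{skip}=c\Cap\mathsf{chaos}=c\Cap c=c$ and $c\Cap\top=\top$, with $\mathsf{skip}$ and $\mathsf{chaos}$ as in Section 2.3.
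- **(A8)** $P(c\Cap d)=Pc\Cap Pd$.
- **(A9)** $(c\Cap c')(d\Cap d')\le cd\Cap c'd'$.

The equation $\top c=\top$ is not displayed in the table of axioms in [HMM21], but is assumed there, for instance in the proof of *assert-distrib*. It is listed explicitly in [HM26].

All the operators are monotone. Three further consequences are used repeatedly:

$$c\le d\iff \sigma c\le d\text{ for all }\sigma\iff\sigma c\le\sigma d\text{ for all }\sigma,\tag{1}$$

$$c\le d\ \text{ and }\ c\le d'\implies c\le d\Cap d',\tag{2}$$

$$P\,\beta(u)=\beta(P\lhd u)\;u\langle P\rangle.\tag{3}$$

The first equivalence in (1) follows from $1=\bigvee_\sigma\sigma$. The second holds for each $\sigma$ separately, because $\sigma\sigma=\sigma\le1$. Idempotence gives (2), and (A4) gives (3).

### 2.3 Composite commands

The definitions are those of [HMM21]. Put $\boldsymbol\epsilon=\epsilon(\mathsf{univ})$ and $\boldsymbol\alpha=\pi(\mathsf{univ})\vee\boldsymbol\epsilon$, and let $\mu$ and $\nu$ denote least and greatest fixed points.

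$$
\begin{aligned}
c^\star&=\mu y.\,1\vee cy & c^\omega&=\nu y.\,1\vee cy\\
\mathsf{skip}&=\boldsymbol\epsilon^\omega & \mathsf{chaos}&=\boldsymbol\alpha^\omega\\
\mathsf{guar}\,g&=(\pi(g)\vee\boldsymbol\epsilon)^\omega & \mathsf{rely}\,r&=(\boldsymbol\alpha\vee\epsilon(\overline r)\top)^\omega\\
\mathsf{term}&=\boldsymbol\alpha^\star\,\mathsf{skip} & I&=\mathsf{guar}\,\mathsf{id}\Cap\mathsf{term}\\
\{p\}&=1\vee\overline p\,\top & \mathsf{opt}\,u&=\pi(u)\vee\mathrm{dom}(u\cap\mathsf{id})\\
\lceil q\rceil&=\textstyle\bigvee_\sigma\sigma\ \mathsf{chaos}\ q\langle\sigma\rangle\quad & [q]&=\lceil q\rceil\Cap\mathsf{term}\\
x\,{:}\,c&=\mathsf{guar}\,\mathsf{id}_{\overline x}\Cap c
\end{aligned}
$$

The command $I$, called $\mathsf{idle}$ in [HMM21], takes finitely many program steps, none of which changes the state.

Expressions are built from constants and variables by unary and binary operators. Write $e_\sigma$ for the ordinary value of $e$ in state $\sigma$, and $eq(k,e)$ for the set of states in which that value is $k$. The command $[\![e]\!]_k$ evaluates $e$ to $k$ under interference:

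$$
\begin{aligned}
[\![e]\!]_k&=I\ eq(k,e)\ I\qquad\text{if $e$ is a constant or a variable},\\
[\![\ominus e_1]\!]_k&=\textstyle\bigvee\{\,[\![e_1]\!]_{k_1}\mid k=\ominus k_1\,\},\\
[\![e_1\oplus e_2]\!]_k&=\textstyle\bigvee\{\,[\![e_1]\!]_{k_1}\parallel[\![e_2]\!]_{k_2}\mid k=k_1\oplus k_2\,\}.
\end{aligned}
$$

With $\mathbb B=\{\mathsf{true},\mathsf{false}\}$ and $\mathit{update}(x,k)=\mathsf{id}_{\overline x}\rhd eq(k,x)$, the programming constructs are

$$
\begin{aligned}
x:=e\ &=\ \textstyle\bigvee_k[\![e]\!]_k\ (\mathsf{opt}\ \mathit{update}(x,k))\ I,\\
\mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ d\ \mathsf{fi}\ &=\ ([\![b]\!]_{\mathsf{true}}\,c\vee[\![b]\!]_{\mathsf{false}}\,d)\,I\ \vee\ \textstyle\bigvee_{k\notin\mathbb B}[\![b]\!]_k\top,\\
\mathsf{while}\ b\ \mathsf{do}\ c\ \mathsf{od}\ &=\ \nu y.\ \mathsf{if}\ b\ \mathsf{then}\ cy\ \mathsf{else}\ 1\ \mathsf{fi}.
\end{aligned}
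$$

A guard $b$ used as a set means $eq(\mathsf{true},b)$. It is *boolean on* $P$ if $b_\sigma\in\mathbb B$ for every $\sigma\in P$.

## 3 Iteration

By (A2), $c^\star=\bigvee_{n\ge0}c^n$. One standard fact covers what we need about infinite iteration.

**Lemma 1 (omega-induction).** *If $y\le d\vee cy$, then $y\le c^\star d\vee c^\omega0\le c^\omega d$. Consequently, if $cd\le d$ and $c^\omega\le d$, then $c^\omega d\le d$.*

*Proof.* By complete distributivity there is a least $z$ with $y\le c^\star d\vee z$. Then
$$y\le d\vee cc^\star d\vee cz=c^\star d\vee cz,$$
so $z\le cz$. Hence $z\top\le cz\top$, which gives $z\top\le c^\omega$. Thus $z\le z\top=z\top0\le c^\omega0$. This proves the first inequality, and the second is monotonicity. For the consequence take $y=c^\omega d$. ∎

Call a command $c$ *closed* if $1\le c$ and $cc\le c$.

**Lemma 2 (closed).** *Every $c^\omega$ is closed, $\mathsf{term}$ is closed, and a weak conjunction of closed commands is closed.*

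*Proof.* Both $c^\omega$ and $\mathsf{term}$ lie above $1$. Lemma 1 gives $c^\omega c^\omega\le c^\omega$ and $\mathsf{skip}\ \mathsf{term}\le\mathsf{term}$. The latter gives $\mathsf{term}\ \mathsf{term}\le\boldsymbol\alpha^\star\mathsf{term}=\mathsf{term}$. The last claim follows from (2) and (A9). ∎

## 4 Tests and assertions

An initial assertion or a final test can be moved out of a weak conjunction.

**Lemma 3 (factor).** (a) $c\Cap\{p\}d=\{p\}(c\Cap d)$. (b) $c\Cap dP=(c\Cap d)P$.

*Proof.* (a) Prefix both sides by a state $\sigma$. If $\sigma\in p$ then $\sigma\{p\}=\sigma$, and by (A8) both sides become $\sigma(c\Cap d)$. Otherwise $\sigma\{p\}=\sigma\top$, and by (A8) and (A7) both become $\sigma\top$. Now apply (1).

(b) Let $y=c\Cap dP$. We have $P=P\Cap P$ and $\overline P\top=\overline P(1\Cap\top)=\overline P\Cap\overline P\top$. So (A9) gives
$$(c\Cap d)P\le cP\Cap dP\le y\qquad\text{and}\qquad y\overline P\top\le c\overline P\Cap d0\le y.$$
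By the second inequality, $y\overline P\le y\overline P\top=y\overline P\top P\le yP$. Hence $y=yP\vee y\overline P=yP\le(c\Cap d)P$. ∎

*Related work.* Lemma 1 is the usual combination of isolation and induction in refinement algebra [vW04]. Lemma 2 contains *seq-term-term* of [HMM21]. Lemma 3 consists of the weak conjunction cases of *assert-distrib* and *test-suffix-interchange*, and its proof condenses the arguments given there.

## 5 Specification commands

Fix an arbitrary relation $r$ and a reflexive relation $g$, and put

$$R=\mathsf{rely}\,r,\qquad S=R\Cap\mathsf{guar}\,g\Cap\mathsf{term},\qquad \mathit{spec}(p,q)=R\Cap\mathsf{guar}\,g\Cap\{p\}[q].$$

Informally, $S$ takes finitely many program steps, all in $g$, unless the environment violates $r$, in which case it aborts. Every part of a sequential program has to meet this same requirement, so we build it into the judgement.

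**Definition 4 (triple).** $P\xrightarrow{c}Q$ means $Pc\le SQ$.

By monotonicity, a triple remains true if $P$ is shrunk, $c$ is refined or $Q$ is enlarged. We use this without comment.

**Lemma 5 (Hoare-rules).**

- **(union)** *If $P_j\xrightarrow{c}Q$ for all $j$, then $\bigcup_jP_j\xrightarrow{c}Q$. In particular $\emptyset\xrightarrow{c}Q$.*
- **(choice)** *If $P\xrightarrow{c}Q$ for all $c\in C$, then $P\xrightarrow{\bigvee C}Q$.*
- **(sequence)** *If $P\xrightarrow{c}M\xrightarrow{d}Q$, then $P\xrightarrow{cd}Q$.*
- **(test)** *$P\xrightarrow{T}P\cap T$ for every set $T$.*
- **(step)** *If $P\lhd u\subseteq g$, then $P\xrightarrow{\mathsf{opt}\,u}u\langle P\rangle$.*

*Proof.* The first two rules are distributivity, with $P0\le0$ covering an empty choice. By Lemma 2, $S$ is closed. Hence $Pcd\le SMd\le SSQ\le SQ$ and $PT\le S(P\cap T)$.

For (step), $\pi(g)$ lies below each conjunct of $S$, and so below $S$ by (2). Then (3) gives $P\pi(u)\le S\,u\langle P\rangle$. The other branch of $\mathsf{opt}\,u$ is covered by (test), since $P\cap\mathrm{dom}(u\cap\mathsf{id})\subseteq u\langle P\rangle$. ∎

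The next lemma is an equivalence for arbitrary commands. It therefore translates both the conclusion of a law and its hypotheses about subcommands.

**Lemma 6 (spec-triple).** *$c\le \mathit{spec}(p,q)$ if and only if $\sigma\xrightarrow{c}q\langle\sigma\rangle$ for every $\sigma\in p$.*

*Proof.* By Lemma 3(a), $\mathit{spec}(p,q)=\{p\}(S\Cap\lceil q\rceil)$. For $\sigma\notin p$ this gives $\sigma\,\mathit{spec}(p,q)=\sigma\top\ge\sigma c$. For $\sigma\in p$, (A8) and Lemma 3(b) give
$$\sigma\,\mathit{spec}(p,q)=\sigma S\Cap\sigma\lceil q\rceil=\sigma\,(S\Cap\mathsf{chaos}\ q\langle\sigma\rangle)=\sigma\,S\ q\langle\sigma\rangle.$$
Apply (1). ∎

*Related work.* Deriving the rules of Hoare [Hoa69] from an algebraic encoding of triples is a familiar technique [Koz00, vW04]. It has also been applied to rely/guarantee reasoning in other algebras [HMSW11, AGS14]. Fixing the initial state to handle a relational postcondition is standard too, and is used in *weakly-correct* of [HMM21].

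The triples of [HJM24, HMJ25] express weak correctness. They hold of aborting and non-terminating commands, so termination and the guarantee need separate treatment. Placing $S$ on the right of Definition 4 includes both obligations, and is what makes Lemma 6 an equivalence.

## 6 Stability and stuttering

**Definition 7 (stable, tolerates).** A set $P$ is *stable under* $u$ if $u\langle P\rangle\subseteq P$. *Stable* alone means stable under $r$. A relation $q$ *tolerates $r$ from $p$* if $p$ is stable, $p\lhd(r\mathbin{;}q)\subseteq q$ and $p\lhd(q\mathbin{;}r)\subseteq q$.

Directly from the definition, if $P\subseteq p$ is stable and $B$ is stable under $p\lhd r$, then $P\cap B$ is stable.

**Lemma 8 (tolerance).** *Let $q$ tolerate $r$ from $p$ and let $\sigma\in p$. Then $K=r^*\langle\sigma\rangle$ and $Q=q\langle\sigma\rangle$ are stable, $\sigma\in K\subseteq p$, and $q\langle K\rangle\subseteq Q$.*

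*Proof.* $K$ is the least stable set containing $\sigma$, so $K\subseteq p$. The last inclusion of Definition 7 makes $Q$ stable. The other inclusion gives $q\langle\sigma_2\rangle\subseteq q\langle\sigma_1\rangle$ whenever $\sigma_1\in p$ and $(\sigma_1,\sigma_2)\in r$. Apply this along an $r$-path from $\sigma$. ∎

Three properties of $I$ are needed. Let $\iota=\pi(\mathsf{id})\vee\boldsymbol\epsilon$, so that $\mathsf{guar}\,\mathsf{id}=\iota^\omega$. By Lemma 2, $II=I$.

**Lemma 9 (idle-unfold).** $I=\bigvee_n\iota^n\,\mathsf{skip}=1\vee\iota I$, *and* $I\le\iota^\omega$.

*Proof.* By (A6), $\iota\Cap\boldsymbol\alpha=\iota$. Unfolding $\iota^\omega$ and using (A5) therefore gives $\iota^\omega\Cap\boldsymbol\alpha c=\iota(\iota^\omega\Cap c)$. Since $\mathsf{skip}\le\iota^\omega\le\mathsf{chaos}$, (A7) gives $\iota^\omega\Cap\mathsf{skip}=\mathsf{skip}$. Hence
$$I=\bigvee_n(\iota^\omega\Cap\boldsymbol\alpha^n\mathsf{skip})=\bigvee_n\iota^n\mathsf{skip}\le\iota^\omega.$$
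It follows that $I=\mathsf{skip}\vee\iota I=1\vee\boldsymbol\epsilon\,\mathsf{skip}\vee\iota I=1\vee\iota I$. ∎

Idling preserves a stable set. This is the only place where the aborting branch of the rely is needed.

**Lemma 10 (idle-stable).** *If $P$ is stable, then $PI\le(R\Cap I)P$, and hence $P\xrightarrow{I}P$.*

*Proof.* Let $\rho=\boldsymbol\alpha\vee\epsilon(\overline r)\top$, so that $R=\rho^\omega$. By (3), stability and $\top P=\top$,
$$P\iota\ \le\ P\pi(\mathsf{id})\vee P\epsilon(r)\vee\epsilon(\overline r)\ \le\ \boldsymbol\alpha P\vee\epsilon(\overline r)\top\ =\ \rho P.$$
Thus $P\iota^\omega=P\vee P\iota\,\iota^\omega\le P\vee\rho\,(P\iota^\omega)$, and Lemmas 9 and 1 give $PI\le P\iota^\omega\le RP$. Also $PI\le I$, so (2) and Lemma 3(b) give $PI\le I\Cap RP=(R\Cap I)P$. Finally, $R\Cap I\le S$ because $g$ is reflexive. ∎

A test surrounded by idling absorbs a parallel idler. This is the only calculation with parallel composition in the paper.

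**Lemma 11 (idle-absorb).** $IPI\parallel I\le IPI$ *for every set $P$.*

*Proof.* By Lemma 9 it suffices to prove $IPI\parallel\iota^n\mathsf{skip}\le IPI$. We use induction on $n$, for all $P$ simultaneously. The case $n=0$ is (A7).

Suppose the claim holds for $y=\iota^n\mathsf{skip}$. Its instance $P=\Sigma$ says that $I\parallel y\le I$. Unfolding $I$ twice gives
$$IPI=P\ \vee\ (P\iota)I\ \vee\ \iota\,(IPI).$$
By (A4), $P\iota$ is atomic. By (A6), $P\iota\parallel\iota=P\iota$, and in particular $\iota\parallel\iota=\iota$. Applying (A5) to the three alternatives gives
$$
\begin{aligned}
P\parallel\iota y&\le1\parallel\iota y=0,\\
(P\iota)I\parallel\iota y&=(P\iota)(I\parallel y)\le(P\iota)I,\\
\iota(IPI)\parallel\iota y&=\iota\,(IPI\parallel y)\le\iota\,(IPI).
\end{aligned}
$$
Their join is at most $IPI$. ∎

*Related work.* Lemmas 9–11 correspond to *idle-expanded*, *rely-idle-stable* and one direction of *idle-test-idle* in [HMM21]. The proofs there use imported laws for synchronising two iterations. The proofs above need none of those laws.

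## 7 Expressions under interference

**Definition 12 (single-reference).** An expression $e$ is *invariant* under $r$ if $e_\sigma=e_{\sigma'}$ for all $(\sigma,\sigma')\in r$. The expressions that are *single reference* under $r$ are generated as follows.

- Constants and variables are single reference.
- $\ominus e_1$ is single reference if $e_1$ is.
- $e_1\oplus e_2$ is single reference if both operands are and at least one of them is invariant.

Evaluating such an expression should amount to one test of its value, provided that the environment respects $r$. We put this proviso into the test itself, by letting the test succeed in every state that is unreachable under $r$. The resulting inequality contains no rely command, so it passes through parallel composition by monotonicity.

**Lemma 13 (one-test).** *Let $e$ be single reference under $r$, and let $K=r^*\langle\sigma\rangle$ for some state $\sigma$. For every $k$,*
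$$[\![e]\!]_k\ \le\ I\,\bigl(\overline K\cup eq(k,e)\bigr)\,I.$$

*Proof.* Put $P=\overline K\cup eq(k,e)$ and use induction on $e$. Constants and variables are immediate. The unary case holds because $k=\ominus k_1$ implies $eq(k_1,e_1)\subseteq eq(k,\ominus e_1)$.

For $e=e_1\oplus e_2$, consider one alternative $k=k_1\oplus k_2$, and put $P_j=\overline K\cup eq(k_j,e_j)$. Then $P_1\cap P_2\subseteq P$. An invariant operand is constant on $K$, so its set $P_j$ is either $\overline K$ or $\Sigma$. The other set lies between these two. Hence $P_1$ and $P_2$ are nested, and the smaller is contained in $P$. Bounding the larger by $\Sigma$, we obtain
$$
\begin{aligned}
[\![e_1]\!]_{k_1}\parallel[\![e_2]\!]_{k_2}
&\le IP_1I\parallel IP_2I&&\text{induction hypothesis}\\
&\le IPI\parallel I&&\text{commutativity and }I\Sigma I=I\\
&\le IPI&&\text{Lemma 11.}
\end{aligned}
$$
Take the join over the alternatives. ∎

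**Lemma 14 (eval-triple).** *If $e$ is single reference under $r$, the sets $P$ and $Q$ are stable, and $P\cap eq(k,e)\subseteq Q$, then* $P\xrightarrow{[\![e]\!]_k}Q$.

*Proof.* For $\sigma\in P$, the set $K=r^*\langle\sigma\rangle$ is stable and contained in $P$. Lemma 10 and (test) give
$$\sigma\xrightarrow{\ I\ }K\xrightarrow{\ \overline K\,\cup\,eq(k,e)\ }Q\xrightarrow{\ I\ }Q.$$
Apply (sequence), Lemma 13 and (union). ∎

The form in which [HMM21] states the single-reference property also follows, although the laws below do not need it.

**Corollary 15 (eval-single-reference).** *If $e$ is single reference under $r$, then* $\mathsf{rely}\,r\Cap I\ eq(k,e)\ I\ \ge\ [\![e]\!]_k$.

*Proof.* Let $E=eq(k,e)$. For any $\sigma$, with $K=r^*\langle\sigma\rangle$,
$$
\begin{aligned}
\sigma[\![e]\!]_k&\le KI(\overline K\cup E)I&&\text{Lemma 13}\\
&\le(R\Cap I)\,EI&&\text{Lemma 10}\\
&\le(R\Cap I)(R\Cap EI)&&\mathsf{chaos}\le R\\
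&\le R\Cap IEI&&\text{(A9) and }RR\le R.
\end{aligned}
$$
Apply (1). ∎

*Related work.* Definition 12 and the idea of a case analysis on the invariant operand come from [HMM21]. That proof carries a rely through the induction on both sides of the parallel composition. It then adds guarantees in order to move the relies back outside. Enlarging the test by $\overline K$ removes those steps and the theory that supports them.

## 8 Assignments under interference

An assignment first evaluates $e$ to some $k$ and then updates $x$. The stable set $p_1(k)$ records what is still known between these two events.

**Law 16 (rely-guar-assign).** *Let $g$ be reflexive, let $e$ be single reference under $r$, and let $q$ tolerate $r$ from $p$. Suppose that for every $k$ the set $p_1(k)$ is stable under $r$ and*
$$p\cap eq(k,e)\subseteq p_1(k),\qquad p_1(k)\lhd \mathit{update}(x,k)\subseteq g\cap q.$$
*Then* $\mathsf{rely}\,r\Cap\mathsf{guar}\,g\Cap\{p\}(x\,{:}\,[q])\ \ge\ x:=e$.

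*Proof.* Replacing $g$ by $g\cap\mathsf{id}_{\overline x}$ preserves the hypotheses and can only decrease the left side. So assume $g\subseteq\mathsf{id}_{\overline x}$. By Lemma 3(a) and (2), the left side is then at least $\mathit{spec}(p,q)$.

Fix $\sigma\in p$ and take $K,Q$ from Lemma 8. For each $k$, the set $P=K\cap p_1(k)$ is stable and contains $K\cap eq(k,e)$. The relation $u=\mathit{update}(x,k)$ satisfies $P\lhd u\subseteq g$ and $u\langle P\rangle\subseteq q\langle K\rangle\subseteq Q$. Lemma 14, (step) and Lemma 10 give
$$K\xrightarrow{\ [\![e]\!]_k\ }P\xrightarrow{\ \mathsf{opt}\,u\ }Q\xrightarrow{\ I\ }Q.$$
Apply (sequence), (choice) and Lemma 6. ∎

## 9 Conditionals

Hoare's rule for conditionals remains valid if the outcome of the guard is weakened to a stable set.

**Lemma 17 (if-triple).** *Let $P,P_t,P_f,Q$ be stable. Let $b$ be single reference under $r$ and boolean on $P$, with $P\cap b\subseteq P_t$ and $P\cap\overline b\subseteq P_f$. If $P_t\xrightarrow{c}Q$ and $P_f\xrightarrow{d}Q$, then*
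$$P\xrightarrow{\ \mathsf{if}\ b\ \mathsf{then}\ c\ \mathsf{else}\ d\ \mathsf{fi}\ }Q.$$

*Proof.* Lemmas 14 and 10 give a chain for each alternative of the conditional:
$$P\xrightarrow{[\![b]\!]_{\mathsf{true}}}P_t\xrightarrow{c}Q\xrightarrow{I}Q,\qquad
P\xrightarrow{[\![b]\!]_{\mathsf{false}}}P_f\xrightarrow{d}Q\xrightarrow{I}Q,$$
$$P\xrightarrow{[\![b]\!]_k}\emptyset\xrightarrow{\top}Q\quad\text{for }k\notin\mathbb B.$$
Apply (sequence) and (choice). ∎

**Law 18 (rely-conditional).** *Let $b$ be single reference under $r$ and boolean on $p$, and let $q$ tolerate $r$ from $p$. Let $b_t$ and $b_f$ be stable under $p\lhd r$, with $p\cap b\subseteq b_t$ and $p\cap\overline b\subseteq b_f$. Then*
$$\mathsf{rely}\,r\Cap\{p\}[q]\ \ge\ \mathsf{if}\ b\ \mathsf{then}\ (\mathsf{rely}\,r\Cap\{b_t\cap p\}[q])\ \mathsf{else}\ (\mathsf{rely}\,r\Cap\{b_f\cap p\}[q])\ \mathsf{fi}.$$

*Proof.* Take $g=\mathsf{univ}$, so that $\mathsf{guar}\,g=\mathsf{chaos}$. The left side is then $\mathit{spec}(p,q)$, and the branches are $c=\mathit{spec}(b_t\cap p,q)$ and $d=\mathit{spec}(b_f\cap p,q)$.

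Fix $\sigma\in p$ and take $K,Q$ from Lemma 8. Since $q\langle K\rangle\subseteq Q$, Lemma 6 and (union) give $K\cap b_t\xrightarrow{c}Q$ and $K\cap b_f\xrightarrow{d}Q$. Apply Lemma 17 to the stable sets $K$, $K\cap b_t$, $K\cap b_f$ and $Q$, and conclude by Lemma 6. ∎

## 10 While loops

Let $w$ be a variant expression and $\succ$ a well-founded relation on its values, with reflexive closure $\succeq$. Put
$$ge(k,w)=\{\sigma\mid k\succeq w_\sigma\},\qquad gt(k,w)=\{\sigma\mid k\succ w_\sigma\}.$$

The set $p$ is the loop invariant, and $b_t$ and $b_f$ play the same roles as for a conditional. The body must either decrease $w$ or enter a set $b_x$ from which the guard cannot evaluate to true.

**Law 19 (rely-loop-early).** *Let $g$ be reflexive, let $b$ be single reference under $r$ and boolean on $p$, and let $q^*\rhd p$ tolerate $r$ from $p$. Suppose that $w_\sigma\succeq w_{\sigma'}$ for all $(\sigma,\sigma')\in p\lhd r$. Let $b_t,b_f,b_x$ be stable under $p\lhd r$, with*
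$$p\cap b\subseteq b_t,\qquad p\cap\overline b\subseteq b_f,\qquad p\cap b_x\subseteq\overline b.$$
*If, for every $k$,*
$$\mathsf{guar}\,g\Cap\mathsf{rely}\,r\Cap\{b_t\cap p\cap ge(k,w)\}\bigl[q^*\rhd(p\cap(gt(k,w)\cup b_x))\bigr]\ \ge\ c,\tag{4}$$
*then*
$$\mathsf{guar}\,g\Cap\mathsf{rely}\,r\Cap\{p\}\bigl[q^*\rhd(p\cap b_f)\bigr]\ \ge\ \mathsf{while}\ b\ \mathsf{do}\ c\ \mathsf{od}.$$

*Proof.* Let $W$ be the loop. Fix $\sigma_0\in p$ and put
$$U=p\cap q^*\langle\sigma_0\rangle,\qquad Q=U\cap b_f,\qquad X=U\cap b_x,\qquad U_k=\{\sigma\in U\mid k\succ^*w_\sigma\}.$$
By Lemma 8 applied to $q^*\rhd p$, the set $U$ is stable. By the hypotheses on $p\lhd r$, so are $Q$, $X$, $U_k$ and $U_k\cap b_t$.

We have $W=\mathsf{if}\ b\ \mathsf{then}\ cW\ \mathsf{else}\ 1\ \mathsf{fi}$, with $U\cap\overline b\subseteq Q$ and $Q\xrightarrow{1}Q$. So for stable sets $P\subseteq U$ and $P_t\supseteq P\cap b$, Lemma 17 with $P_f=Q$ gives
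$$P_t\xrightarrow{cW}Q\quad\implies\quad P\xrightarrow{W}Q.\tag{5}$$
Since $X\cap b=\emptyset$, taking $P_t=\emptyset$ yields $X\xrightarrow{W}Q$.

We now prove $U_k\xrightarrow{W}Q$ by induction on $k$ along the well-founded relation $\succ^+$. Let $\sigma\in U_k\cap b_t$. Lemma 6, applied to (4) at the value $w_\sigma$, gives
$$\sigma\xrightarrow{\ c\ }q^*\langle\sigma\rangle\cap p\cap(gt(w_\sigma,w)\cup b_x).$$
Every state on the right belongs to $U$, because $q^*$ is transitive. It either lies in $b_x$ or has a variant value $j$ with $k\succ^*w_\sigma\succ j$. Hence, by (union), the triple for $X$ and the induction hypothesis,
$$U_k\cap b_t\ \xrightarrow{\ c\ }\ X\cup\bigcup_{k\succ^+j}U_j\ \xrightarrow{\ W\ }\ Q.$$
Now (sequence) and (5) complete the induction.

Finally, $\sigma_0\in U_k$ for $k=w_{\sigma_0}$, so $\sigma_0\xrightarrow{W}Q$. Since $Q=(q^*\rhd(p\cap b_f))\langle\sigma_0\rangle$, Lemma 6 gives the law. ∎

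**Example 20 (remove).** For the loop of Section 1, [HMM21] takes $q=\mathsf{univ}$ and $b_t=\Sigma$, with both $b_f$ and $b_x$ given by $i\notin w$. The variant is the finite set $w$, ordered by strict inclusion. In the proof above $U$ is then $p$, and $U_k$ consists of the states of $p$ in which $w\subseteq k$. An iteration in which $w$ does not shrink, because the environment has already removed $i$, ends in $X$.

*Related work.* The law, including the separate treatment of $b_x$, is due to [HMM21]. There and in [HMJ25] it is derived from an early-termination law for recursion. Here it is the ordinary well-founded induction for a sequential loop, carried out on stable sets.

## 11 Conclusions

The three laws have been proved with their original hypotheses, in every model of the original axioms. In particular, the loop body is an arbitrary command, the rely need not be reflexive or transitive, and the variant ranges over an arbitrary well-founded relation.

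Tracing the proof of the loop law in [HMM21] back through its references reaches about seventy named lemmas and laws, several of them imported from earlier papers. The proof here uses twelve short lemmas, all proved above. The reduction comes from removing the following parts of the argument.

| Needed in [HMM21] | Replaced here by |
|---|---|
| Laws for strengthening, splitting and trading specifications | Lemma 6 and inclusions between sets |
| Distribution of relies and guarantees into sequences and conditionals | $SS\le S$ |
| Distribution of relies and guarantees over parallel composition | The nested tests of Lemma 13 |
| Laws for synchronising two iterations | Induction on $n$ in Lemmas 9 and 11 |
| A separate refinement law for recursion | The induction in Law 19 |

The later account [HMJ25] still starts from specification splitting and from the distributive laws of [MH24], and still passes through a recursion law. None of these is needed here. Two of the original axioms, the interchange of $\Cap$ with $\parallel$ and the synchronisation of infinite iterations, are also unused.

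The wider calculus of [HMM21], which includes parallel introduction and atomic specifications, is not rederived. Unlike that calculus, the present proof has not been checked in a proof assistant.
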